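# A Short Proof of the Solvability of Rationally-Extended Radial Oscillator and Scarf I Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear and quadratic rational extensions of the radial oscillator and Scarf I potentials, obtained by Quesne in 2009, are classified and solved by one elementary argument. The operator producing the exceptional polynomials is written as $g^2Rg^{-1}$, where $g$ is the denominator polynomial and $R$ is a first-order operator independent of $g$. The degrees of the polynomials, their completeness, the extra bound state and the identification of the $X_1$ families all follow from this form. Shape invariance takes one differentiation. The proof uses no recursion or contiguity relation, no theorem on zeros of classical polynomials, and no commutation theorem for unbounded operators.

*Key words:* Darboux transformation; exceptional orthogonal polynomials; shape invariance; completeness

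*2020 Mathematics Subject Classification:* 33C45; 34L10; 81Q60

## 1 Introduction

Supersymmetric quantum mechanics (SUSYQM) has long served to build solvable potentials out of known ones [1]. Soon after the $X_1$-Laguerre and $X_1$-Jacobi polynomials were discovered [2], Quesne found them in the bound states of rational extensions of the radial oscillator and Scarf I potentials [3]. In [4] she determined the extensions associated with a linear or quadratic polynomial $g$, together with their spectra, wavefunctions and shape invariance. Each case was calculated separately, and the completeness of the new $X_2$ families was inferred on physical grounds.

Later work explained the construction. Odake and Sasaki allowed $g$ to have any degree [5]. Gómez-Ullate, Kamran and Milson [6], Sasaki, Tsujimoto and Zhedanov [7] and Grandati [8] derived these families from classical solutions with sign-reversed parameters. In [6], shape invariance was traced to the behaviour of such solutions under the classical lowering operator. We borrow both ideas.

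Completeness has been obtained in two ways. One appeals, as in [7], to the spectral theory of Darboux transformations [9], which requires control of operator domains at the singular end points. The other was introduced in [10] and developed in [11, 12], and it is the closest to ours. It shows that the exceptional polynomials span all multiples of $g^2$, and that these multiples are dense. In [12], for instance, the first step uses the exceptional differential equation, the simplicity of the zeros of $g$, linear conditions at these zeros and a dimension count.

The purpose of the present paper is to give a simpler proof of the results of [4], completeness included. The step just described is replaced by the identity
$$\mathcal O(gu)=g^2Ru,$$
which is immediate once the operator $\mathcal O$ generating the exceptional polynomials is written as $g^2Rg^{-1}$. The operator $\mathcal O$ and the inclusion of the multiples of $g^2$ are known. We have not found this derivation of the inclusion in the literature. It covers both potentials, and both the isospectral and the state-adding transformations.

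In Section 2 we state the theorem, classify the potentials and determine their wavefunctions. Section 3 contains some comments. Appendix A translates the results into the notation of [4], and Appendix B proves shape invariance.

## 2 Radial oscillator and Scarf I potentials

We treat the two potentials together, with a parameter $\lambda=(\alpha,\beta)\in\mathbb R^2$. A prime denotes $d/dx$, and a dot or $\partial$ denotes $d/dz$. The oscillator frequency is scaled to $\omega=\frac12$. For a general $\omega$, take $z=\frac12\omega x^2$ and multiply potentials and energies by $2\omega$.

| | Radial oscillator | Scarf I |
|---|---|---|
| variable | $z=x^2/4$, $\ x>0$ | $z=\sin x$, $\ -\frac\pi2<x<\frac\pi2$ |
| closed $z$-interval $J$ | $[0,\infty)$ | $[-1,1]$ |
| $\sigma=z'^2$ | $z$ | $1-z^2$ |
| weight $w_\lambda$ | $z^\alpha e^{-\beta z}$ | $(1-z)^\alpha(1+z)^\beta$ |
| potential $V_\lambda$ | $\frac{\beta^2x^2}{16}+\frac{\alpha^2-1/4}{x^2}$ | $\frac{\alpha^2-1/4}{2(1-z)}+\frac{\beta^2-1/4}{2(1+z)}$ |
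| polynomial $\pi^\lambda_\nu$ | $L^{(\alpha)}_\nu(\beta z)$ | $P^{(\alpha,\beta)}_\nu(z)$ |
| energy $E^\lambda_\nu$ | $\beta\left(\nu+\frac{\alpha+1}2\right)$ | $\left(\nu+\frac{\alpha+\beta+1}2\right)^2$ |
| shifts $\delta$, $\kappa_\lambda$ | $(1,0)$, $\ \beta/2$ | $(1,1)$, $\ 0$ |
| physical range | $\alpha\ge\frac12$, $\ \beta=1$ | $\frac12<\alpha<\beta$ |

In the usual notation, $\alpha=l+\frac12$ for the oscillator. For Scarf I, $\alpha=A-B-\frac12$ and $\beta=A+B-\frac12$, with $0<B<A-1$.

Put $\chi_\lambda=\sigma^{1/4}w_\lambda^{1/2}$, so that $\chi_\lambda^2\,dx=w_\lambda\,dz$ and $\chi_{\lambda+\delta}=\sqrt\sigma\,\chi_\lambda$. The following standard formulae [1] hold for all real $\lambda$, by differentiation:
$$\Big(-\frac{d^2}{dx^2}+V_\lambda\Big)(\chi_\lambda f)=\chi_\lambda\big(E_0^\lambda f-\sigma\ddot f-\tau_\lambda\dot f\big),\qquad \tau_\lambda=\frac{\partial(\sigma w_\lambda)}{w_\lambda},\tag{2.1}$$
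$$V_\lambda-2(\ln\chi_\lambda)''=V_{\lambda+\delta}+\kappa_\lambda.\tag{2.2}$$
Here $\tau_\lambda$ is a polynomial of degree at most one. The Laguerre and Jacobi equations say that $\chi_\lambda\pi^\lambda_\nu$ solves the Schrödinger equation with energy $E^\lambda_\nu$. When $w_\lambda$ is integrable, the $\pi^\lambda_\nu$ are orthogonal with respect to it [13].

We also recall the first-order SUSYQM transformation. Let $\phi$ be a nodeless solution for the potential $V^{(+)}$ at energy $E$. Set
$$\hat A=\phi\,\frac d{dx}\,\phi^{-1},\qquad \hat A^\dagger=-\phi^{-1}\frac d{dx}\,\phi,\qquad V^{(-)}=V^{(+)}-2(\ln|\phi|)''.$$
As differential expressions,
$$\hat A^\dagger\hat A=-\frac{d^2}{dx^2}+V^{(+)}-E,\qquad \hat A\hat A^\dagger=-\frac{d^2}{dx^2}+V^{(-)}-E.\tag{2.3}$$
Hence $\hat A$ sends solutions for $V^{(+)}$ to solutions for $V^{(-)}$ with the same energy. Moreover, $1/\phi$ is a solution for $V^{(-)}$ at energy $E$.

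The problem solved in [4] is the following. Fix a physical $\lambda$ and take the superpotential
$$W=-\frac{\phi'}{\phi}=W_0-\frac{g'}{g},\qquad W_0=a_1x+\frac{a_2}x\quad\text{or}\quad W_0=a_1\tan x+a_2\sec x,$$
where $g(z)$ is a real polynomial of degree $m$ without zeros on $J$. We call this an *extension of degree $m$* if $V^{(+)}$ is one of the conventional potentials above and the rational function $V^{(-)}-V_\lambda$ is bounded.

The answer involves the three sign reversals $\mu$ of $\lambda$ listed in Table 1.

**Table 1.** The three cases for the oscillator (O) and for Scarf I (S).

| Case | $\mu$ | $\bar\lambda$ | $\rho$ | $b$ | $R$ | $\varepsilon_\nu$ |
|---|---|---|---|---|---|---|
| O I | $(\alpha,-1)$ | $(\alpha-1,1)$ | $e^{-z}$ | $1$ | $\partial-1$ | $\nu+\alpha+m$ |
| O II | $(-\alpha,1)$ | $(\alpha+1,1)$ | $z^{\alpha+1}$ | $z$ | $z\partial+\alpha+1$ | $\nu+\alpha+1-m$ |
| O III | $(-\alpha,-1)$ | $(\alpha+1,1)$ | $\sigma w_\lambda$ | $\sigma$ | $z\partial+\alpha+1-z$ | $\nu+m+1$ |
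| S I | $(\alpha,-\beta)$ | $(\alpha-1,\beta+1)$ | $(1+z)^{\beta+1}$ | $1+z$ | $(1+z)\partial+\beta+1$ | $(\nu+\alpha+m)(\nu+\beta+1-m)$ |
| S II | $(-\alpha,\beta)$ | $(\alpha+1,\beta-1)$ | $(1-z)^{\alpha+1}$ | $1-z$ | $(1-z)\partial-\alpha-1$ | $(\nu+\beta+m)(\nu+\alpha+1-m)$ |
| S III | $(-\alpha,-\beta)$ | $(\alpha+1,\beta+1)$ | $\sigma w_\lambda$ | $\sigma$ | $\sigma\partial+\beta-\alpha-(\alpha+\beta+2)z$ | $(\nu+m+1)(\nu+\alpha+\beta+2-m)$ |

The pair $\bar\lambda$ agrees with $\mu-\delta$ up to signs, so $V_{\bar\lambda}=V_{\mu-\delta}$, and $w_{\bar\lambda}$ is integrable. The remaining columns are defined by
$$\chi_{\bar\lambda}=\rho\,\chi_{\mu-\delta},\qquad \sqrt\sigma\,\chi_{\bar\lambda}=b\,\chi_\lambda,\qquad Rf=\frac b\rho\,\partial(\rho f),\qquad \varepsilon_\nu=E^{\bar\lambda}_\nu-E^{\mu-\delta}_m.\tag{2.4}$$
Finally, define
$$\mathcal Of=g^2R(f/g)=g\,Rf-b\dot gf,\qquad Q_\nu=\mathcal O\pi^{\bar\lambda}_\nu,\qquad \nu=0,1,2,\dots.\tag{2.5}$$

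**Theorem.** *Let $\lambda$ be physical and let $m=1$ or $2$.*

**(a)** *The extensions of degree $m$ are given by $\phi=\chi_{\mu-\delta}\,g$ with $g\propto\pi_m^{\mu-\delta}$, in exactly the following cases:*

- *for $m=1$, cases I and II, which have the same $g$;*
- *for $m=2$ and the oscillator, case I always, and cases II and III if $\alpha>1$;*
- *for $m=2$ and Scarf I, case I if $\beta>1$ and $\beta-\alpha\ne1,2$; case II if $\alpha>1$; case III if $\alpha>1$ or $\beta<1$.*

*They satisfy $V^{(+)}=V_{\bar\lambda}$, $E=E^{\mu-\delta}_m$ and*
$$V^{(-)}=V_{\lambda,\rm ext}+\kappa_\mu,\qquad V_{\lambda,\rm ext}=V_\lambda-2(\ln|g|)''.\tag{2.6}$$

**(b)** *With Dirichlet conditions, $V^{(-)}$ has the eigenfunctions*
$$\psi_\nu=\chi_\lambda Q_\nu/g,\qquad \int\psi_\nu^2\,dx=\varepsilon_\nu\int_J\big(\pi_\nu^{\bar\lambda}\big)^2w_{\bar\lambda}\,dz,\tag{2.7}$$
*with the energies $E^{\bar\lambda}_\nu$ of $V^{(+)}$. In cases I and II they form an orthogonal basis of $L^2(dx)$. In case III they do so together with one extra bound state $\chi_\lambda/g$, whose energy $E$ lies below all the others. Thus the spectrum of $V_{\lambda,\rm ext}$ consists of the $E^\lambda_n$, with $n=0,1,2,\dots$ in cases I and II and $n=-2,1,2,\dots$ in case III.*

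**(c)** *In case III, $Q_\nu$ has degree $\nu+3$. In cases I and II it has degree $\nu+m$, and the $Q_\nu$ form a complete orthogonal system for the weight $w_\lambda/g^2$. For $m=1$ they are, up to normalization, the $X_1$-Laguerre or $X_1$-Jacobi polynomials. For $m=2$ the two Laguerre-type families are distinct, while the two Jacobi-type families are mirror images.*

**(d)** *In cases I and II, $V_{\lambda,\rm ext}$ is shape invariant: deleting its ground state gives $V_{\lambda+\delta,\rm ext}+\kappa_\lambda$.*

As in [4], $V^{(+)}$ is always taken with the eigenfunctions $\chi_{\bar\lambda}\pi^{\bar\lambda}_\nu$, even when $\bar\lambda$ is outside the physical range.

### 2.1 Classification of the extended potentials

Every $W_0$ equals $-(\ln\chi_{\mu-\delta})'$ for some $\mu\in\mathbb R^2$, so $\phi=\chi_{\mu-\delta}\,g$. By (2.1),
$$V^{(+)}-V_{\mu-\delta}=E-E_0^{\mu-\delta}+\frac{\sigma\ddot g+\tau_{\mu-\delta}\,\dot g}{g}.$$
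The right-hand side is bounded on $J$, and two conventional potentials with a bounded difference are equal. Therefore $V^{(+)}$ is conventional exactly when
$$\sigma\ddot g+\tau_{\mu-\delta}\,\dot g+\big(E-E_0^{\mu-\delta}\big)g=0.\tag{2.8}$$
The coefficient of $z^m$ then gives $E=E_m^{\mu-\delta}$.

By (2.2), $V^{(-)}=V_\mu+\kappa_\mu-2(\ln|g|)''$, and the last term is bounded. So the condition on $V^{(-)}$ means $V_\mu=V_\lambda$, that is, $\mu=(p,q)=(\pm\alpha,\pm\beta)$. This proves (2.6).

Equation (2.8) determines $g$ up to a factor. Indeed, the Wronskian of two solutions of degree at most two is a polynomial of degree at most two. It is also a constant multiple of $1/(\sigma w_{\mu-\delta})=w_{-\mu}$. But $w_{-\mu}$ is a polynomial only in case S III with integers $1\le\alpha<\beta$, and its degree is then at least three. Hence the Wronskian vanishes and $g\propto\pi_m^{\mu-\delta}$, the latter being nonzero by the formulae below.

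It remains to decide when this polynomial has degree $m$ and no zero on $J$. Put $t=z$ for the oscillator and $t=(1-z)/(1+z)$ for Scarf I. Up to a constant, $\pi_m^{\mu-\delta}$ equals $G_m(t)$ in the first case and $(1+z)^mG_m(t)$ in the second, with $G_m$ given below. A zero on $J$ thus means a zero of $G_m$ with $t\ge0$ or, for $z=-1$, a vanishing coefficient of $t^m$.

#### 2.1.1 Linear case

Here $G_1=p-qt$, so there is no zero exactly when $pq<0$. This selects cases I and II. Both give
$$g=z+\alpha\quad\text{(O)},\qquad g=\alpha+\beta-(\beta-\alpha)z\quad\text{(S)}.\tag{2.9}$$

#### 2.1.2 Quadratic case

Here
$$G_2=p(p+1)-2(p+1)q\,t+t^2\quad\text{(O)},$$
$$G_2=p(p+1)-2(p+1)(q+1)\,t+q(q+1)\,t^2\quad\text{(S)}.$$
The discriminants are $4(p+1)$ and $4(p+1)(q+1)(p+q+1)$, respectively. For $\mu=\lambda$ there are two positive roots, so this choice is excluded.

In the other cases, absence of zeros requires the first and last coefficients to be nonzero and of the same sign. This gives the inequalities in (a). They are also sufficient: in cases I and II all three coefficients are then positive, and in case III the discriminant is negative.

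For Scarf I, the coefficient of $z^2$ in $(1+z)^2G_2$ is $(p+q+1)(p+q+2)$. Under these inequalities it vanishes only in case I with $\beta-\alpha=1$ or $2$. This completes the proof of (a).

Note from Table 1 that $\varepsilon_\nu>0$ in all the cases retained.

### 2.2 Wavefunctions and exceptional polynomials

For any polynomial $f$, the relations (2.4) give
$$\hat A(\chi_{\bar\lambda}f)=\chi_{\mu-\delta}\,g\,\sqrt\sigma\,\partial(\rho f/g)=\chi_\lambda\,g\,R(f/g)=\chi_\lambda\,\frac{\mathcal Of}{g}.\tag{2.10}$$
So $\psi_\nu=\hat A(\chi_{\bar\lambda}\pi^{\bar\lambda}_\nu)$ is a solution for $V^{(-)}$ at energy $E^{\bar\lambda}_\nu$. In case III we have $\chi_{\mu-\delta}=1/\chi_\lambda$, so $\chi_\lambda/g=1/\phi$ is a solution at the lower energy $E$.

#### 2.2.1 Degrees and orthogonality

For an integer $n$, the leading term of $Rz^n$ is $k(n)z^n$ in cases I and II, and $k(n)z^{n+1}$ in case III. By Table 1, $k(\nu-m)$ is $-1$ or, up to sign, a factor of $\varepsilon_\nu$. Hence $k(n)\neq0$ for all $n\ge-m$. Since $Q_\nu=g^2R(\pi_\nu^{\bar\lambda}/g)$, its degree is $\nu+m$ in cases I and II and $\nu+m+1$ in case III.

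One integration by parts and (2.3) give
$$\int\psi_\nu\psi_n\,dx=\varepsilon_n\int_J\pi^{\bar\lambda}_\nu\pi^{\bar\lambda}_n\,w_{\bar\lambda}\,dz.$$
The boundary term is $\chi_{\bar\lambda}\chi_\lambda=b\,w_\lambda$ times a rational function without poles on $J$, so it vanishes at both ends. This proves orthogonality and (2.7). In case III, where $\rho=\sigma w_\lambda$, we also have for every polynomial $f$
$$\int\frac{\chi_\lambda}g\,\hat A(\chi_{\bar\lambda}f)\,dx=\int_J\partial(\rho f/g)\,dz=0.\tag{2.11}$$

#### 2.2.2 Completeness

We first use the textbook argument for the completeness of classical polynomials to show that

$(\ast)$ *a function $F\in L^2(dx)$ orthogonal to $g\chi_\lambda z^n$ for all $n\ge0$ is zero.*

Since $g\chi_\lambda e^{|z|/4}\in L^2(dx)$, the Cauchy–Schwarz inequality shows that $\int Fg\chi_\lambda e^{isz}\,dx$ is analytic in the strip $|\operatorname{Im}s|<\frac14$. All its derivatives vanish at $s=0$, so it vanishes identically. It is the Fourier transform of the integrable function $Fg\chi_\lambda/\sqrt\sigma$ of $z\in J$. Hence $F=0$.

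Now let $F$ be orthogonal to every $\psi_\nu$. The $\pi^{\bar\lambda}_\nu$ span all polynomials, so $F$ is orthogonal to $\chi_\lambda\mathcal Of/g$ for every polynomial $f$. Choose $f=gu$. By (2.5),
$$\mathcal O(gu)=g^2Ru,\tag{2.12}$$
and therefore
$$F\perp g\chi_\lambda Ru\qquad\text{for every polynomial }u.\tag{2.13}$$

In cases I and II, $Rz^n$ has degree $n$, so $Ru$ runs over all polynomials. Then $F=0$ by $(\ast)$.

In case III, $Rz^n$ has degree $n+1$, so the $Ru$ and the constants together span all polynomials. Subtract from $F$ a multiple of $\chi_\lambda/g$ so that the result is orthogonal to $g\chi_\lambda$. This is possible because $\int\chi_\lambda^2\,dx\ne0$, and it preserves (2.13) because of (2.11). The result is zero by $(\ast)$, so $F$ is a multiple of $\chi_\lambda/g$.

We have thus found an orthogonal basis of solutions in every case. The potential $V^{(-)}$ is bounded below. Each basis function $\psi$ vanishes at the finite end points, and both $\psi'$ and $|V^{(-)}|^{1/2}\psi$ are square integrable. So $\psi$ lies in the form domain of the Dirichlet Hamiltonian and is one of its eigenvectors. Since these eigenvectors form a basis, there is no further spectrum. Subtracting $\kappa_\mu$ from the energies gives the levels of $V_{\lambda,\rm ext}$, and (b) is proved.

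In cases I and II, the isometry $Q\mapsto\chi_\lambda Q/g$ turns this into the completeness of the $Q_\nu$ in $L^2(J,w_\lambda g^{-2}dz)$.

#### 2.2.3 Identification of the polynomials

Let $m=1$, with $g$ as in (2.9). Up to normalization, the $X_1$ polynomials are defined in [2] by orthogonalizing the sequence $u_1,g^2,g^3,\dots$ for the weight $w_\lambda/g^2$, where
$$u_1=z+\alpha+1\quad\text{(O)},\qquad u_1=\alpha+\beta+2-(\beta-\alpha)z\quad\text{(S)}.$$
By (2.5), $\mathcal O1$ equals $-u_1$, $\alpha u_1$, $\beta u_1$ and $-\alpha u_1$ in cases O I, O II, S I and S II, respectively.

A polynomial of degree at most $\nu$ is a constant plus $gu$ with $\deg u<\nu$. By (2.12), $Q_0,\dots,Q_\nu$ therefore span the same space as $u_1,g^2,\dots,g^{\nu+1}$. Being orthogonal, they are the $X_1$ polynomials.

Let $m=2$. For the oscillator, (2.5) gives
$$Q_0\propto(z+\alpha+2)^2-(\alpha+2)\quad\text{(case I)},\qquad Q_0\propto(z+\alpha)^2+\alpha\quad\text{(case II)}.$$
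The first has real zeros and the second does not, so the families are distinct. For Scarf I, the substitution $(\alpha,\beta,z)\mapsto(\beta,\alpha,-z)$ exchanges the formulae of cases I and II up to sign. This completes the proof of (c). Part (d) is proved in Appendix B.

## 3 Final comments

The proof separates the roles of $g$ and $R$. The differential equation for $g$ makes the starting potential conventional. Completeness depends only on $R$: the transformation is isospectral when $R$ maps the polynomials onto themselves, and it adds one state when the range of $R$ has codimension one. The complex zeros of $g$ and their multiplicities never enter, and the exceptional differential equation is never written down.

Sections 2.2.1 and 2.2.2 apply to any $m$ for which $g=\pi_m^{\mu-\delta}$ has degree $m$, has no zero on $J$, and gives $\varepsilon_0>0$. They therefore also prove completeness for the corresponding $X_m$ families of [5, 11] with $\lambda$ in the physical range.

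The paper [4] also records expansions of the $Q_\nu$ in classical polynomials and two limit relations for the $X_1$-Jacobi polynomials. These auxiliary identities are not part of the theorem, and we neither use nor rederive them.

## A Explicit form of the potentials

In every case the rational term of (2.6) is
$$-2(\ln|g|)''=2\sigma\frac{\dot g^2}{g^2}-\frac{2\sigma\ddot g+\dot\sigma\dot g}{g}.$$
For $m=1$, with $\omega$ restored, it equals
$$\frac{4\omega}{\omega x^2+2l+1}-\frac{8\omega(2l+1)}{(\omega x^2+2l+1)^2}\quad\text{(O)},$$
$$\frac{2(2A-1)}{2A-1-2B\sin x}-\frac{2[(2A-1)^2-4B^2]}{(2A-1-2B\sin x)^2}\quad\text{(S)}.$$

For $m=2$, completing the square shows that $g$ is proportional to
$$(\omega x^2+2l+3)^2-2(2l+3)\quad\text{(O I)},\qquad \big(\omega x^2\pm(2l-1)\big)^2+2(2l-1)\quad\text{(O II, O III)},$$
$$(p+q+1)\big[(p+q+2)\sin x+p-q\big]^2-4(p+1)(q+1)\quad\text{(S)}.$$
The last expression is $-D$, $D$ and $-D$ in cases I, II and III, where $D$ is the corresponding denominator in [4]. The factorization functions $\phi$, and hence the potentials, are thus those of [4]. The operators $\hat{\mathcal O}_i$ and $\tilde{\mathcal O}_i$ defining the polynomials there are the operators (2.5), and (2.7) supplies the normalization constants.

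For integer $l$, the condition $\alpha>1$ reads $l>0$. Case O I also holds for $l=0$, which is left out in [4]. For Scarf I, the nine rows of Table 1 of [4] merge into the three conditions of part (a):

- case I: $A+B>\frac32$ and $B\ne\frac12,1$;
- case II: $A-B>\frac32$;
- case III: $A-B>\frac32$ or $A+B<\frac32$.

Parts (b)–(d) hold on all these ranges, including the six rows not pursued in [4].

## B Proof of shape invariance

Consider case I or II. The ground state of $V_{\lambda,\rm ext}$ is $\chi_\lambda h/g$, where
$$h=\mathcal O1=-b\rho\,\partial(g/\rho)$$
has degree $m$. We claim that $h$ is the polynomial $g$ belonging to $\lambda+\delta$, up to a factor. Note that $\lambda+\delta$ again satisfies the conditions in (a).

Following the idea of [6], apply the classical lowering operator $\chi_{\bar\lambda}\frac d{dx}\chi_{\bar\lambda}^{-1}$ to $\phi=\chi_{\bar\lambda}\,g/\rho$. By (2.2) and (2.3), the result
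$$\chi_{\bar\lambda+\delta}\,\partial(g/\rho)=-\frac{\chi_{\bar\lambda+\delta}}{b\rho}\,h$$
solves a Schrödinger equation with potential $V_{\bar\lambda+\delta}$.

In Table 1, replacing $\lambda$ by $\lambda+\delta$ replaces $\bar\lambda$ by $\bar\lambda+\delta$ and $\rho$ by $b\rho$. By the first relation in (2.4), the factor $\chi_{\bar\lambda+\delta}/(b\rho)$ is therefore the function $\chi_{\mu-\delta}$ belonging to $\lambda+\delta$. So $h$ solves equation (2.8) for $\lambda+\delta$, and the uniqueness shown in Section 2.1 proves the claim.

Deleting the ground state now cancels $g$ and puts $h$ in its place. By (2.2),
$$V_{\lambda,\rm ext}-2\Big(\ln\Big|\frac{\chi_\lambda h}{g}\Big|\Big)''=V_\lambda-2(\ln\chi_\lambda)''-2(\ln|h|)''=V_{\lambda+\delta,\rm ext}+\kappa_\lambda.$$
This proves (d) and completes the proof of the theorem. ∎
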